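\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\numberwithin{equation}{section}

\title{\bf On the order of the differential equations satisfied by orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The co-recursive associated Laguerre and Jacobi polynomials, and more generally all Laguerre--Hahn polynomials, satisfy fourth-order differential equations with polynomial coefficients of bounded degree. We prove the converse, conjectured by Magnus, and extend it to equations of order five. Five is optimal: we give explicit polynomials, orthogonal for a positive measure, which satisfy such equations of order six and are not Laguerre--Hahn. The least possible order is always even, and it is two or four when the recurrence coefficients are rational in the degree.

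\medskip
\noindent{\bf AMS subject classifications.} 33C45, 33C47, 42C05.
\end{abstract}

\section{Introduction}

Let $\{P_n\}$ be monic orthogonal polynomials, given by
\begin{equation}\label{RR}
P_{n+1}=(x-\beta_n)P_n-\gamma_nP_{n-1},\qquad P_{-1}=0,\quad P_0=1,
\end{equation}
with complex $\beta_n$ and $\gamma_n\ne0$. Let $S=\sum_{k\ge0}\mu_kx^{-k-1}$, $\mu_0=1$, be the formal Stieltjes function built on the moments. We compare three notions.
\begin{itemize}
\item The sequence is \emph{Laguerre--Hahn} if there are polynomials $\Phi\neq0,B,C,D$ with
\begin{equation}\label{RIC}
\Phi S'=BS^2+CS+D .
\end{equation}
\item It is \emph{semiclassical} if one can take $B=0$.
\item Its \emph{differential order} $\nu\le\infty$ is the least $N$ such that, for all large $n$,
\begin{equation}\label{ODE}
L_nP_n=0,\qquad L_n=\sum_{i=0}^Na_{i,n}(x)\frac{d^i}{dx^i}\ne0,
\end{equation}
where the $a_{i,n}$ are polynomials of degree bounded independently of $n$. Nothing else is assumed about their dependence on $n$.
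\end{itemize}
Requiring (\ref{ODE}) for all $n$ gives the same $\nu$, since every polynomial satisfies a first-order equation.

Fourth-order equations for the associated Laguerre and Jacobi polynomials go back to Hahn \cite{H40}; see also \cite{AW,W}. Letessier \cite{L} obtained them for the co-recursive associated families, which arise in birth and death processes with absorption, and further perturbations were treated in \cite{RZG}. All these families are Laguerre--Hahn, and every Laguerre--Hahn sequence has $\nu\le4$ \cite{Mag,Mar}. Hahn \cite{H78,H83} showed that second-order equations characterize the semiclassical sequences. The corresponding converse in order four, that $\nu\le4$ implies (\ref{RIC}), is a conjecture going back to Magnus \cite{Mag}, \cite[Sect.~III]{BLD}. It is recorded as open in the recent papers \cite{KMR,KR}.

We prove this conjecture and find the exact range of orders in which it holds.

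\begin{theorem}\label{T1}
A sequence of orthogonal polynomials satisfies equations (\ref{ODE}) of order at most five if and only if it is Laguerre--Hahn. More precisely, a finite $\nu$ is even; $\nu=2$ exactly for the semiclassical sequences; and $\nu=4$ exactly for the other Laguerre--Hahn sequences.
\end{theorem}

\begin{theorem}\label{T2}
Let $\tau=(\sqrt5-1)/2$. Put $\epsilon_n=1$ if $n$ is a Fibonacci number and $\epsilon_n=0$ otherwise. The polynomials (\ref{RR}) with
\begin{equation}\label{FIB}
\beta_n=0,\qquad\gamma_1=2\tau^2,\qquad\gamma_n=(1+\tau\epsilon_n)(1-\tau\epsilon_{n+1})\quad(n\ge2)
\end{equation}
are orthogonal for a positive measure with compact support. They have $\nu=6$ and are not Laguerre--Hahn.
\end{theorem}

\begin{theorem}\label{T3}
Suppose that $\beta_n$ and $\gamma_n$ are rational functions of $n$ for large $n$. If $\nu<\infty$, the sequence is Laguerre--Hahn, and so $\nu\le4$.
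\end{theorem}

Hahn's paper \cite{H78} is often quoted as showing that the order can always be reduced to two or four; see \cite{KMR,KR}. Theorem \ref{T2} shows that this statement is false in the generality of (\ref{ODE}), and Theorem \ref{T3} gives a setting in which it is true. We make no claim about the precise hypotheses of \cite{H78}, on which none of our proofs depends.

In section \ref{SM} we set up the method and prove that $\nu$ is even. The known parts of Theorem \ref{T1} are recovered there in passing. Section \ref{S4} proves the conjecture, and section \ref{S6} is devoted to the example of order six. Section \ref{SP} treats rational recurrence coefficients and returns to the families of \cite{L}.

We write $\p=d/dx$, $K=\C(x)$ and $\widehat K=\C((1/x))$. The degree $\deg$ is extended to Puiseux series in $1/x$, and the degree of a matrix is the largest degree of its entries.

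\section{The method}\label{SM}

\subsection{Frames and heights}

Put $\gamma_0=1$, $R_{-1}=1$, $R_0=S$, and continue $R_n$ by the recurrence (\ref{RR}). These are the functions of the second kind, and $\deg R_n=-n-1$ \cite{Ch}. For $n\ge0$ set
\[
p_n=\binom{P_n}{P_{n-1}},\quad r_n=\binom{R_n}{R_{n-1}},\quad Z_n=(p_n,r_n),\quad
T_n=\begin{pmatrix}x-\beta_n&-\gamma_n\\1&0\end{pmatrix}.
\]
Then $Z_{n+1}=T_nZ_n$, the determinant of $Z_n$ is a nonzero constant, and
\begin{equation}\label{GN}
G_n=Z_n\,{\rm diag}(x^{-n},x^n)\in GL_2(\C[[1/x]]).
\end{equation}
We regard $p_n$ as the expression \emph{in frame $n$} of a single column $p$, and similarly for $r$. Columns, rows and $2\times2$ operators pass from frame $n$ to frame $n+1$ by
\[
y\mapsto T_ny,\qquad \ell\mapsto\ell T_n^{-1},\qquad\cL\mapsto T_n\cL T_n^{-1}.
\]

The \emph{height} of an algebraic function of $x$ is the total degree of its minimal polynomial in $\C[x,Y]$. A family of functions is called \emph{bounded} if its heights are bounded; the size of the complex coefficients plays no role. Vectors, matrices and operators are bounded if their entries or coefficients are. A line is bounded if it is spanned by a bounded vector. We use two elementary facts.
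\begin{itemize}
\item Field operations, differentiation, square roots and conjugation preserve boundedness. Hence so do linear algebra in fixed dimension and a bounded number of changes of frame.
\item A nonzero bounded function has degree $O(1)$ in each of its expansions at infinity. This is Liouville's inequality, read on the Newton polygon.
\end{itemize}

\begin{lemma}\label{ROW}
(a) If a row of two coprime polynomials has degree at most $h$ in frames $k$ and $m$, then $|m-k|\le2h+1$.

(b) If a nonzero row $\ell\in K^2$ is bounded in frame $n$, then for large $n$ we have $\deg\ell p=n+O(1)$ and $\deg\ell r=-n+O(1)$.
\end{lemma}

\begin{proof}
A row of coprime polynomials remains such in all frames, and $\ell p$, $\ell r$ do not depend on the frame. By (\ref{GN}), its expression $\ell_i$ in frame $i$ satisfies
\begin{equation}\label{CONV}
0\le\deg\ell_i=\max(\deg\ell p-i,\ \deg\ell r+i).
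\end{equation}
In (a), with $k<m$, we get $\deg\ell p\le h+k$ and $\deg\ell r\le h-m$. If $m-k\ge2h+2$, then (\ref{CONV}) fails at $i=k+h+1$. In (b) we may assume that $\ell_n$ consists of coprime polynomials of degree at most $h=O(1)$. Then (\ref{CONV}) gives the upper bounds at $i=n$, and the lower bounds at $i=n\pm(h+1)$.
\end{proof}

Formula (\ref{CONV}) also shows that $\ell r\neq0$, so $S\notin K$.

\subsection{Riccati equations}

A \emph{connection} is an operator $\na=\p+A$, with $A$ a $2\times2$ matrix over $K$. The line spanned by $y$ is \emph{invariant} if $\det(y,\na y)=0$. Since $\det(hy,\na(hy))=h^2\det(y,\na y)$, this is a Riccati equation for the slope of $y$. In frame $0$ we have $\det(p,\na p)=A_{21}$ and
\[
\det(r,\na r)=-S'+A_{21}S^2+(A_{22}-A_{11})S-A_{12}.
\]
So the sequence is Laguerre--Hahn if and only if $r$ is invariant for some connection, and semiclassical if and only if both $r$ and $p$ are. Changing the frame of a connection is the matrix form of the recurrences for Riccati coefficients in \cite{Mag}.

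These two determinants are independent of the frame, up to nonzero constants. Hence, if $\na$ is bounded in frame $k$, then in every frame
\begin{equation}\label{EST}
\deg\det(p,\na p)\le2k+O(1),\qquad\deg\det(r,\na r)\le-2k+O(1).
\end{equation}
The same holds with a matrix in place of $\na$.

\begin{lemma}\label{CON}
(a) For a given connection the following are equivalent: $r$ is invariant; the connection is bounded in all frames; it is bounded in infinitely many frames.

(b) Suppose that for infinitely many $n$ there is a connection, bounded in frame $n$, for which $p$ is invariant. Then the sequence is semiclassical.
\end{lemma}

\begin{proof}
Let $A_n$ be the matrix of the connection in frame $n$. Its least common denominator does not depend on $n$, because $T_n^{\pm1}$ are polynomial. Neither does
\[
A^\natural=Z_n^{-1}(Z_n'+A_nZ_n).
\]
The entries $A^\natural_{21}$ and $A^\natural_{12}$ are nonzero constant multiples of $\det(p,\na p)$ and $\det(r,\na r)$. By (\ref{GN}), $Z_n'Z_n^{-1}$ has negative degree, and
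\[
\max(0,\deg A_n)=\max\bigl(0,\ \deg A^\natural_{11},\ \deg A^\natural_{22},\ \deg A^\natural_{21}-2n,\ \deg A^\natural_{12}+2n\bigr).
\]
This proves (a).

In (b) we have $A^\natural_{21}=0$. The right side is then nondecreasing in $n$, so the connections are bounded in frame $0$ as well. By (\ref{EST}) there is a $d$ such that, for every $m$, some nonzero triple of polynomials of degree at most $d$ satisfies $\deg(\Phi S'-CS-D)\le-m$. As $m$ grows, the solutions of this inequality form a decreasing sequence of nonzero finite-dimensional spaces. So a nonzero triple satisfies $\Phi S'=CS+D$, and $\Phi\ne0$ because $S\notin K$.
\end{proof}

The known direct statements follow at once. If $r$ is invariant for $\na$, then $\na$ is bounded in all frames. Either $\na^2p+c_1\na p+c_0p=0$, or $p$ is invariant and $\na p=c_0p$, with $c_i\in K$ independent of the frame. The derivatives of $P_n$ up to order four are therefore bounded linear combinations of four functions, or of two functions in the second case. Thus Laguerre--Hahn sequences have $\nu\le4$, and semiclassical ones have $\nu\le2$.

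\subsection{Differential relations}

From now until the end of section \ref{S4} we assume $\nu<\infty$, and we fix operators (\ref{ODE}) with $N=\nu$. Let $\lambda_k$ be the row of operators which equals $(L_k,0)$ in frame $k$, so that $\lambda_kp=0$. For an interval $J$ of at least two large integers, let $I_J\subset K[\p]^2$ be the left $K[\p]$-module generated by the $\lambda_k$, $k\in J$. Put
\[
d(J)=\dim_KK[\p]^2/I_J,\qquad
\Lambda_i(J)=\{\ell\in K^2:\ \ell\,\p^i+\text{(lower order)}\in I_J\}.
\]
The spaces $\Lambda_i(J)$ increase with $i$ and with $J$, and they change frame as rows do. Filtering by the order gives
\begin{equation}\label{DIM}
d(J)=\sum_{i\ge0}\bigl(2-\dim\Lambda_i(J)\bigr).
\end{equation}
If $k-1,k\in J$, then in frame $k$ the module $I_J$ contains $(L_k,0)$ and $(0,L_{k-1})$. Hence $d(J)\le2\nu$.

Solutions of differential equations will be germs at a point $x_0$. Only countably many coefficients occur, so we can take $x_0$ ordinary for all of them. The columns annihilated by $I_J$ then form a complex vector space $\Sigma_J$ of dimension $d(J)$, which contains $p$.

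\begin{lemma}\label{BND}
Fix $i$. If $J$ has bounded length and $n$ is at bounded distance from $J$, the rows of order at most $i$ in $I_J$ have a $K$-basis which is bounded in frame $n$.
\end{lemma}

\begin{proof}
Work in a frame $k$ with $k-1,k\in J$. The quotient of $K[\p]^2$ by $(L_k,0)$ and $(0,L_{k-1})$ has dimension at most $2\nu$, and $\p$ acts on it through bounded companion matrices. The image of $I_J$ is spanned by the images of the $\p^s\lambda_m$, with $m\in J$ and $s<2\nu$. These are boundedly many bounded vectors, and the assertion follows by linear algebra.
\end{proof}

\begin{lemma}\label{CYC}
If $J$ has more than $M=4\nu^2$ elements, then $d(J)\le\nu$.
\end{lemma}

\begin{proof}
Let $J=[a,b]$ and suppose $d(J)>\nu$. An element of $\Sigma_J$ is a solution $(y_m)$ of the recurrence with $L_ky_k=0$ for $k\in J$. As $L_k$ has at most $\nu$ independent solutions, for each $k\in J$ there is a nonzero element with $y_k=0$. For this element $y_{k+1}=-\gamma_ky_{k-1}\neq0$, and the ratios $y_{b+1}/y_{k+1}$ and $y_{a-1}/y_{k-1}$ are polynomials of exact degrees $b-k$ and $k-a$.

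By Chevalley's theorem the valuation $-\deg$ extends from $K$ to the field of meromorphic germs, with values in an ordered abelian group. For the above element,
\[
\deg y_{b+1}-\deg y_{a-1}=a+b-2k .
\]
Functions of distinct degrees are linearly independent over $\C$. So each of $\deg y_{b+1}$ and $\deg y_{a-1}$ takes at most $2\nu$ finite values on $\Sigma_J$, and there are at most $4\nu^2$ possible $k$.
\end{proof}

\subsection{Parity of the order}

\begin{lemma}\label{PAR}
The order is even, $\nu=2s$. There is a constant $h$ such that, for every large $m$, infinitely many $n$ have the following property: some $2\times2$ operator $\p^s+C\p^{s-1}+\cdots$ annihilates $p$ and has height at most $h$ in frames $n$ and $n+m$.
\end{lemma}

\begin{proof}
Fix $m\ge M$ and put $J=[n,n+m]$. Suppose $d(J)<\nu$ for all large $n$. Then in frame $n$ the rows $(\p^i,0)$, $0\le i<\nu$, are dependent modulo $I_J$. By Lemma \ref{BND}, $P_n$ satisfies a bounded equation of order less than $\nu$, which is impossible. So $d(J)=\nu$ for infinitely many $n$.

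For these $n$, Lemma \ref{CYC} gives $I_J=I_{[n,n+M]}=I_{[n+m-M,n+m]}$. By Lemma \ref{BND}, the rows of order at most $\nu$ in $I_J$ have bounded bases in frames $n$ and $n+m$, with a bound independent of $m$. For large $m$, Lemma \ref{ROW}(a) then prevents any $\Lambda_i(J)$ from being a line. By (\ref{DIM}), $\nu=2s$, with $\Lambda_{s-1}(J)=0$ and $\Lambda_s(J)=K^2$. Exactly one monic operator of order $s$ has its rows in $I_J$, and it has the required properties.
\end{proof}

If $\nu=2$, Lemmas \ref{PAR} and \ref{CON}(b) show that the sequence is semiclassical. To finish the proof of Theorem \ref{T1}, it remains to show that $\nu=4$ implies (\ref{RIC}).

\section{The case of order four}\label{S4}

Assume that $\nu=4$ and that the sequence is not Laguerre--Hahn. We first show that $p$ satisfies one second-order matrix equation on each of a succession of long intervals. We then show that these equations cannot be joined together.

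\subsection{Junctions}

By Lemmas \ref{ROW}(b), \ref{CON}(b) and \ref{BND}, for each fixed $m$ and all large $n$,
\begin{equation}\label{LOW}
\Lambda_0([n,n+m])=0,\qquad\dim\Lambda_1([n,n+m])\le1 .
\end{equation}
Put $J_n=[n,n+M+1]$. Call $n$ \emph{regular} if $\Lambda_1(J_n)=0$, and \emph{singular} otherwise.

If $n$ is regular, (\ref{DIM}) and Lemma \ref{CYC} give $d(J_n)=4$ and
\[
I_{J_n}=I_{[n,n+M]}=I_{[n+1,n+M+1]}.
\]
This module contains the rows of a unique operator $\p^2+C_1\p+C_0$, which is bounded in frame $n$. Consecutive regular indices give the same operator.

If $n$ is singular, $\Lambda_1(J_n)$ is a line, bounded in frame $n$. Fix $m$, and let $n<n'\le n+m$ be large singular indices. By (\ref{LOW}), both of their lines equal $\Lambda_1([n,n'+M+1])$. Lemma \ref{ROW}(a) then gives $n'-n\le c$, with $c$ independent of $m$. Thus the large singular indices form clusters of diameter at most $c$. If there are infinitely many clusters, the gaps between them tend to infinity.

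The operator can change only across a cluster. If it changed finitely often, a single connection $\p+C_1/2$ would be bounded in infinitely many frames, and Lemma \ref{CON}(a) would give (\ref{RIC}). So it changes infinitely often. Choose an index $n_j$, called a \emph{junction}, in each cluster where it changes. Let $\cL_j$ be the operator between $n_j$ and $n_{j+1}$. Then
\begin{equation}\label{PLAT}
n_{j+1}-n_j\to\infty,\qquad\cL_j\text{ is bounded in frames }n_j\text{ and }n_{j+1}.
\end{equation}
Below, $j$ is always large, and bounds are uniform in $j$.

At the junction $n_j$, the rows of $\cL_{j-1}$ and $\cL_j$ lie in a module $I_J$, where $J\ni n_j$ has bounded length. Hence $\Lambda_2(J)=K^2$. The difference $\cL_j-\cL_{j-1}$ is nonzero and has order at most one. So by (\ref{LOW}), $\Lambda_1(J)$ is a line and $d(J)=3$. The rows of order at most one in $I_J$ are the multiples of one row $\cR$, and
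\begin{equation}\label{JUN}
\cL_j-\cL_{j-1}=v\cR,\qquad\cR=\ell\,\p+\ell_0 .
\end{equation}
Here the column $v\ne0$ and the rows $\ell\ne0$, $\ell_0$ are defined over $K$ and are bounded in frame $n_j$. The space $\Sigma=\Sigma_J$ contains $p$ and is annihilated by $\cR$. It is a hyperplane in the solution space of $\cL_{j-1}$, and also in that of $\cL_j$.

\subsection{Normal form of the operators}

An operator $\cL=\p^2+C_1\p+C_0$ can be written uniquely as
\begin{equation}\label{NF}
\cL=\na^2+z+E,\qquad\na=\p+\tfrac12C_1,\qquad z+E=C_0-\tfrac12C_1'-\tfrac14C_1^2,
\end{equation}
with $z$ scalar and $E$ of trace zero. By uniqueness, this decomposition commutes with conjugation by $GL_2(K)$. We write $\na_j$ and $E_j$ for the parts of $\cL_j$. Two remarks will be used repeatedly.
\begin{itemize}
\item[(A)] If $\na u=\omega u$ and $Eu=\varepsilon u$, then $\cL(hu)=\bigl[((\p+\omega)^2+z+\varepsilon)h\bigr]u$. So $\cL$ has a two-dimensional space of solutions $hu$. At a junction, this space contains a nonzero element of the hyperplane $\Sigma$.
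\item[(B)] If $E=0$ and $\cL y=0$, then $W=\det(y,\na y)$ satisfies $W'=-\frac12({\rm tr}\,C_1)W$. So any two such functions $W$ are linearly dependent over $\C$.
\end{itemize}

\begin{lemma}\label{EIG}
If $E_j\ne0$, it has two eigenlines. They are not defined over $K$, they are conjugate over $K$, and they are invariant for $\na_j$.
\end{lemma}

\begin{proof}
Work in frame $n=n_j$, and put $m=n_{j+1}-n_j$ and $g=R_n/R_{n-1}$. For $u=(F,1)^T$ write $q(F)=\det(u,E_ju)$ and $\rho(F)=\det(u,\na_ju)$. By (\ref{EST}) and (\ref{PLAT}), both $q(g)$ and $\rho(g)$ have degree at most $-2m+O(1)$.

The binary quadratic form $\det(y,E_jy)$ is nonzero. If it factored over $K$, its factors could be taken bounded, and Lemma \ref{ROW}(b) would give $\deg q(g)=O(1)$. So it is irreducible, and $q$ has two conjugate bounded roots $e\neq\bar e$. As $\deg(e-\bar e)=O(1)$, one of them, say $e$, satisfies $\deg(g-e)\le-2m+O(1)$. Then $\deg\rho(e)\le-2m+O(1)$. But $\rho(e)$ is bounded, so $\rho(e)=0$. By conjugation $\rho(\bar e)=0$.
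\end{proof}

\subsection{The two sides of a junction}

\begin{lemma}\label{NZ}
The matrices $E_{j-1}$ and $E_j$ are not both zero.
\end{lemma}

\begin{proof}
Suppose they are. Mark the objects attached to $\cL_{j-1}$ and $\cL_j$ by $-$ and $+$. Starting from frame $n_j$, make a bounded change of coordinates over $K$ with first coordinate $y_1=\ell y$. Then $\cR y=y_1'-ay_1-by_2$. The rows of order at most two in $I_J$ are spanned by $\cR$, $\p\cR$ and one more row $X$, with leading term $y_2''$. So the rows of $\cL^\pm$ are
\[
(\p+\kappa_1^\pm)\cR\qquad\text{and}\qquad X+\kappa_2^\pm\cR,
\]
and $v=\kappa^+-\kappa^-\neq0$.

\emph{Case $b\ne0$.} Taking $ay_1+by_2$ as second coordinate, we may assume $\cR y=y_1'-y_2$ and $Xy=y_2''+a_2y_2'+a_1y_2+a_0y_1$. For either sign,
\[
C_1=\begin{pmatrix}\kappa_1&-1\\ \kappa_2&a_2\end{pmatrix},\qquad
C_0=\begin{pmatrix}0&-\kappa_1\\a_0&a_1-\kappa_2\end{pmatrix},
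\]
and (\ref{NF}) gives
\[
E_{12}=\tfrac14(a_2-3\kappa_1),\qquad
E_{11}-E_{22}=\kappa_2-a_1-\tfrac12(\kappa_1-a_2)'-\tfrac14(\kappa_1^2-a_2^2).
\]
The condition $E=0$ therefore determines $\kappa_1$ and then $\kappa_2$. This contradicts $\kappa^+\ne\kappa^-$.

\emph{Case $b=0$.} Now $\cL^\pm$ and $\na^\pm$ are lower triangular. With $F=y_2/y_1$ we have $\det(y,\na^\pm y)=y_1^2\rho^\pm(F)$, where
\[
\rho^\pm(F)=F'-\theta^\pm F-\eta^\pm,\qquad\rho^-(F)-\rho^+(F)=\tfrac12(v_1F-v_2).
\]
Let $f$ and $g$ be the slopes of $p$ and $r$ in these coordinates, and put $H=\rho^-(f)\in K$. By Lemma \ref{CON}(b), $H\ne0$. By (\ref{EST}), (\ref{PLAT}) and Lemma \ref{ROW}(b),
\begin{equation}\label{SMALL}
\deg H\to-\infty,\qquad\deg\rho^+(g)\to-\infty .
\end{equation}

Let $F$ be any solution of $\rho^+(F)=0$. By (A), it is the slope of some $y\in\Sigma$. Since $y_1'=ay_1$, the function $y_1$ is a nonzero constant multiple of the first coordinate of $p$. Applying (B) to $\cL^-$, we see that $\rho^-(F)$ is a constant multiple of $H$. Thus
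\[
v_1F-v_2\in\C H\qquad\text{whenever }\rho^+(F)=0 .
\]
If $v_1=0$, then $v_2$ is nonzero and bounded, which contradicts (\ref{SMALL}).

So $v_1\neq0$, and every solution has the form $F_0+th$, with $F_0=v_2/v_1$, $h=H/v_1$ and $t\in\C$. There is more than one solution, so $h'=\theta^+h$ and $\rho^+(F_0)=0$. Therefore
\[
\rho^+(g)=h\left(\frac{g-F_0}{h}\right)'.
\]
Lemma \ref{ROW}(b) gives $\deg(g-F_0)=O(1)$, while $\deg h\to-\infty$. The quotient thus has nonzero degree, and differentiation lowers its degree by exactly one. Hence $\deg\rho^+(g)=\deg(g-F_0)-1=O(1)$, contradicting (\ref{SMALL}).
\end{proof}

\begin{lemma}\label{ALG}
If $E_j\ne0$, every nonzero solution of $\na_jy=0$ spans a line which is algebraic and bounded in both frames $n_j$ and $n_{j+1}$.
\end{lemma}

\begin{proof}
Work in either of the two frames, with the data $v,\ell,\cR,\Sigma$ of that junction. Drop the index $j$, and mark by a tilde the operator on the other side of the junction. Let $u=(e,1)^T$ and $\bar u=(\bar e,1)^T$ be the eigenvectors of $E$. By Lemma \ref{EIG} and (A), $\Sigma$ contains nonzero elements $hu$ and $\bar h\bar u$.

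As $e\notin K$, both $\ell u$ and $\det(u,v)$ are nonzero. By (\ref{JUN}), $\widetilde\na-\na=\pm\frac12v\ell$, so
\begin{equation}\label{NINV}
\det(u,\widetilde\na u)=\pm\tfrac12(\ell u)\det(u,v)\ne0 .
\end{equation}
The same holds for $\bar u$. From $\cR(hu)=0$ we get $h'/h=-\cR u/\ell u$. So $h'/h$ and $\bar h'/\bar h$ are bounded and conjugate.

\emph{Step 1: the ratio $h/\bar h$ is algebraic and bounded.} If $\widetilde E=0$, then by (B) the functions $h^2\det(u,\widetilde\na u)$ and $\bar h^2\det(\bar u,\widetilde\na\bar u)$ are proportional. The claim follows from (\ref{NINV}).

Let $\widetilde E\ne0$. The plane $\Pi\subset\Sigma$ spanned by $hu$ and $\bar h\bar u$ is the solution space of a system $y'=Qy$. The matrix $Q$ is determined by $Qu=u'+(h'/h)u$ and the conjugate equation, so it is bounded and defined over $K$. The eigenvectors of $\widetilde E$ give $\widetilde\Pi\subset\Sigma$ and $\widetilde Q$ in the same way. There are two possibilities.
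\begin{itemize}
\item If $\Pi=\widetilde\Pi$, then $\Pi$ contains a nonzero vector on an eigenline of $\widetilde E$. This line is bounded. It is invariant for $\widetilde\na$, so by (\ref{NINV}) it contains neither $u$ nor $\bar u$.
\item If $\Pi\ne\widetilde\Pi$, the two planes share a nonzero vector, because $\dim\Sigma=3$. This vector lies in the kernel of $Q-\widetilde Q\ne0$, which is a bounded line defined over $K$.
\end{itemize}
In both cases some nonzero $c_1hu+c_2\bar h\bar u$ is parallel to a bounded vector $u_0$, which is parallel to neither $u$ nor $\bar u$. The relation $c_1h\det(u,u_0)+c_2\bar h\det(\bar u,u_0)=0$ proves the claim.

\emph{Step 2.} Write $\na u=\omega u$. Let $h_1u$ be a solution of $\cL$ independent of $hu$, and put $w=hh_1'-h'h_1\neq0$. By (A), $w'=-2\omega w$, so $\na(w^{1/2}u)=0$. Moreover
\[
\cR(h_1u)=(h_1/h)'\,\ell(hu)=(\ell u)\,w/h\neq0 .
\]
Define $\bar h_1$ and $\bar w$ in the same way for $\bar u$. Since $\cR$ vanishes on the hyperplane $\Sigma$, the functions $\cR(h_1u)$ and $\cR(\bar h_1\bar u)$ are proportional. By Step 1, $w/\bar w$ is algebraic and bounded. Every solution of $\na y=0$ is a constant linear combination of $w^{1/2}u$ and $\bar w^{1/2}\bar u$, and the lemma follows.
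\end{proof}

\subsection{End of the proof of Theorem \ref{T1}}

By Lemma \ref{NZ}, $E_j\ne0$ for infinitely many $j$. For these $j$, take three pairwise independent solutions of $\na_jy=0$. By Lemma \ref{ALG}, the matrix $Y=T_{n_{j+1}-1}\cdots T_{n_j}$ maps three distinct bounded lines to three distinct bounded lines. It is therefore a scalar multiple of a bounded matrix.

Consider the row which equals $(1,0)$ in frame $n_{j+1}$. It equals $(1,0)Y$ in frame $n_j$, so it spans a bounded line in both frames. Lemma \ref{ROW}(a) gives $n_{j+1}-n_j=O(1)$, which contradicts (\ref{PLAT}). \qed

\section{The case of order six}\label{S6}

We now prove Theorem \ref{T2}. The coefficients (\ref{FIB}) have the form that the Delsarte--Genin map \cite{DG} assigns to polynomials on the unit circle with sparse reflection coefficients. Normally each nonzero reflection coefficient doubles the number of terms of the polynomials. The choice of the Fibonacci numbers and of $\tau$ keeps this number at three. The verification below is direct.

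\subsection{Explicit representation}

Let $f_1=f_2=1$ and $f_{j+1}=f_j+f_{j-1}$. For $m\in\mathbb Z$ let $s_m$ be the Chebyshev polynomial defined by $s_m(2\cos\varphi)=\sin m\varphi/\sin\varphi$. Thus $s_{m+1}=xs_m-s_{m-1}$ and $s_{-m}=-s_m$. For $j\ge2$ put
\[
W_j(m)=s_m-\tau^2s_{m-2f_{j-1}}-\tau s_{m-2f_j},
\]
and define
\begin{equation}\label{EXPL}
P_0=1,\qquad P_{m-1}=W_j(m)\quad\text{for }f_j<m\le f_{j+1}.
\end{equation}
We check that these are the polynomials of Theorem \ref{T2}. Take $m=f_{j+1}$ and $d=f_j-f_{j-1}$. For every integer $i$,
\[
W_j(m+i)=s_{m+i}-\tau^2s_{d+i}+\tau s_{d-i},\qquad
W_{j+1}(m+i)=s_{m+i}+\tau^2s_{d-i}+\tau s_{m-i}.
\]
Since $\tau-\tau^3=\tau^2$, it follows that
\begin{equation}\label{REFL}
W_{j+1}(m+i)=W_j(m+i)+\tau W_j(m-i),\qquad m=f_{j+1}.
\end{equation}
Now let $n\ge2$, and choose $j$ with $f_j<n+1\le f_{j+1}$, so that $P_n=W_j(n+1)$. Formula (\ref{REFL}), with $i=0$ at $f_j$ and with $i=1$ at $f_{j+1}$, gives
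\[
W_j(n)=(1+\tau\epsilon_n)P_{n-1},\qquad P_{n+1}=W_j(n+2)+\tau\epsilon_{n+1}W_j(n).
\]
As $W_j(n+2)=xW_j(n+1)-W_j(n)$, we obtain $P_{n+1}=xP_n-\gamma_nP_{n-1}$ with $\gamma_n$ as in (\ref{FIB}). Finally $P_1=x$ and $P_2=x^2-1-\tau^2+\tau=x^2-2\tau^2$.

The $\gamma_n$ are positive and bounded. By Favard's theorem \cite{Ch}, the polynomials are orthogonal for a positive measure with compact support.

\subsection{Sixth-order differential equation}

The operator $\mathcal C=(x^2-4)\p^2+3x\p+1$ satisfies $\mathcal Cs_m=m^2s_m$. By (\ref{EXPL}), for $f_j<m\le f_{j+1}$,
\[
\bigl(\mathcal C-m^2\bigr)\bigl(\mathcal C-(m-2f_{j-1})^2\bigr)\bigl(\mathcal C-(m-2f_j)^2\bigr)P_{m-1}=0 .
\]
The leading coefficient is $(x^2-4)^3$, and the coefficient of $\p^i$ has degree at most $i$. Hence $\nu\le6$.

\subsection{Stieltjes function}

Suppose that $r$ is invariant for a connection $\na$. By Lemma \ref{CON}(a), $\na$ is bounded in all frames. Put $g_k=R_k/R_{k-1}$, so that $g_k=\gamma_k/(x-g_{k+1})$. Let $\zeta\in\widehat K$ be the root of $\zeta=1/(x-\zeta)$ of degree $-1$. Then $\deg(g_k-\zeta)=\deg(g_{k+1}-\zeta)-2$ if $\gamma_k=1$, and $\deg(g_k-\zeta)=-1$ otherwise.

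Take $n=f_j+1$ with $j$ large. The first $k\ge n$ with $\gamma_k\ne1$ is $f_{j+1}-1$, so
\[
\deg(g_n-\zeta)=2n-2f_{j+1}+1\to-\infty .
\]
In frame $n$ the line of $(g_n,1)^T$ is invariant. With $u=(\zeta,1)^T$, the bounded function $\det(u,\na u)$ therefore has degree tending to $-\infty$. So it vanishes for large $j$, and $u$ spans an invariant line.

Write $u=ap_n+br_n$. Up to constants, $a=(\zeta-g_n)R_{n-1}$ and $b=P_n-\zeta P_{n-1}$. Hence $t_j=b/a$ has degree $2f_{j+1}-1$. Use the matrix $A^\natural$ from the proof of Lemma \ref{CON}, in which now $A^\natural_{12}=0$. The invariance of $p+t_jr$ reads
\[
t_j'+(A^\natural_{22}-A^\natural_{11})t_j+A^\natural_{21}=0 .
\]
This equation does not depend on $j$, and its solutions in $\widehat K$ span a complex space of dimension at most two. But the $t_j$ have distinct degrees, so they are linearly independent.

This contradiction shows that the sequence is not Laguerre--Hahn. By Theorem \ref{T1}, $\nu=6$. \qed

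\section{Particular cases}\label{SP}

\subsection{Rational recurrence coefficients}

We prove Theorem \ref{T3}. Let $\beta_n$ and $\gamma_n$ be given by rational functions for $n\ge n_0$, and put $g_n=R_n/R_{n-1}$. The coefficient $C$ of Lemma \ref{PAR} changes frame by
\[
C\mapsto T_nCT_n^{-1}-sT_n'T_n^{-1}.
\]
So $\p+C/s$ is a connection, bounded in frames $n$ and $n+m$. By (\ref{EST}) there is a $d$ with the following property. For every large $m$, there are infinitely many $n$ for which
\begin{equation}\label{APP}
\deg\bigl(\Phi g_n'-B_2g_n^2-B_1g_n-B_0\bigr)\le-m
\end{equation}
has a nonzero solution $(\Phi,B_2,B_1,B_0)$ in polynomials of degree at most $d$.

Since $g_n=\gamma_n/(x-\beta_n-g_{n+1})$, each coefficient of $g_n$ is a rational function of $n$ without poles at the integers $n\ge n_0$. For fixed $m$, the solvability of (\ref{APP}) amounts to the vanishing of finitely many determinants, which are rational functions of the same kind. They vanish for infinitely many $n$, hence for $n=n_0$.

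Letting $m\to\infty$, as in Lemma \ref{CON}(b), we obtain a nontrivial exact relation for $g=g_{n_0}$. If $\Phi\ne0$, it is a Riccati equation. If $\Phi=0$, then $g\notin K$ is quadratic over $K$, and $g'\in K+Kg$ is again a Riccati equation. In both cases $r$ is invariant for some connection. \qed

\subsection{Co-recursive associated polynomials}

A birth and death process with rates rational in $n$ has rational recurrence coefficients, whatever the absorption rate at the origin. Theorem \ref{T3} therefore applies to all such processes. Their polynomials satisfy equations (\ref{ODE}) of some order if and only if the Stieltjes function satisfies a Riccati equation, and order four then suffices. The co-recursive associated Laguerre and Jacobi polynomials are of this type.

For the Laguerre family $L_n^\alpha(x;c,\mu)$, it is shown in \cite[Sect.~2.2]{L} that $\sigma(t)=-S(-t)$ satisfies
\[
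t\sigma'=\bigl[\mu t-(c-\mu)(\alpha+c-\mu)\bigr]\sigma^2+\bigl[t+\alpha+2(c-\mu)\bigr]\sigma-1 .
\]
When the measure is positive, its support is unbounded, so the series $\sigma$ diverges and is not algebraic. Its Riccati equation is then unique up to a factor. Hence $\nu=4$, except when $\mu=0$ and $c(c+\alpha)=0$, which are the classical Laguerre cases.

\section{Conclusion}

Fourth-order equations such as those found in \cite{L} exist for the Laguerre--Hahn polynomials and for no other orthogonal polynomials. Allowing order five adds no new sequence, while order six does, even among symmetric positive measures with compact support. A finite differential order is always even, and the values $2$, $4$ and $6$ occur. We do not know whether the values $8,10,\dots$ occur.

\end{document}
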